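\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{op}{Open Problem}
\DeclareMathOperator{\asf}{asf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\MakeUppercase{Average Stretch Factor: Two Random Samples Suffice}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The \emph{average stretch factor} of a geometric graph is the mean, over
  all pairs of vertices, of their distance in the graph divided by their
  Euclidean distance. Dujmovi\'c, Morin, and Smid proved that any $n$ points
  in $\R^d$, for constant $d$, are the vertices of a graph with $O(n)$ edges
  and average stretch factor $1+O((\log n/n)^{1/(2d+1)})$. We give a short,
  self-contained proof of this theorem. Our graph consists of a 2-spanner,
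  a more accurate spanner of one random sample, and an edge from each point
  to its nearest neighbour in a second random sample. The analysis needs
  only the triangle inequality and two symmetry arguments. A few more lines
  improve the exponent to $1/(2d)$ and extend the result, with a smaller
  exponent, to doubling metrics.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n\ge2$ points in $\R^d$ and let $G$ be a connected graph
on $V$ in which each edge, $uw$, has its Euclidean length, $\|uw\|$. Write
$\|uw\|_G$ for the length of a shortest path in $G$ between $u$ and $w$. The
\emph{stretch factor} of this pair is $\|uw\|_G/\|uw\|$, and the
\emph{average stretch factor} of $G$ is
\[
   \asf(G)=\binom n2^{-1}\sum_{\{u,w\}\in\binom V2}\frac{\|uw\|_G}{\|uw\|}
   \enspace .
\]
If no pair has stretch factor greater than $t$, then $G$ is a
\emph{$t$-spanner} \cite{ns}. Throughout, logarithms are binary and the
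constants in $O(\cdot)$ depend only on the dimension.

Some point sets have no $(1+\eps)$-spanner with fewer than
$\Omega(n/\eps^{d-1})$ edges \cite{ls}. For $d\ge2$, then, a linear number of
edges cannot make every stretch factor tend to 1. Dujmovi\'c, Morin, and Smid
\cite{dms} discovered that it can make the average tend to 1: every $V$ has a
graph, $G$, with $O(n)$ edges and
\[
   \asf(G)=1+O\bigl((\log n/n)^{1/(2d+1)}\bigr) \enspace .
\]

\subsection{New Results and Outline}

Section~\ref{sec:construction} gives a new proof of this theorem, with the
same bounds on the size and on the stretch. The proof uses no hierarchical
decomposition and no clustering. Its one geometric tool is the classical
construction of $(1+\eps)$-spanners, whose short proof we include.

The main idea is to join each point, $u$, to the nearest member of a small
random sample. For a typical destination, $w$, this edge is either a nearly
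perfect first step towards $w$, or else $\|uw\|$ belongs to a short list of
distance scales that \emph{does not depend on $u$}. A second, larger, sample
takes care of all the scales on such a list.

In Section~\ref{sec:extensions} we reuse the argument to obtain the bound
$1+O((\log n/n)^{1/(2d)})$ and to treat metric spaces of bounded doubling
dimension, an extension anticipated in \cite{dms}.
Section~\ref{sec:discussion} lists two remaining questions.

\subsection{Relation to Previous Work}

The graph of Dujmovi\'c, Morin, and Smid has three layers: a 2-spanner (the
roads), an accurate spanner on a set of hubs (the highways), and one extra
edge per point. We keep this architecture and their names for its parts. What
changes is the choice of the hubs and of the extra edges, and with it the
analysis. Their hubs come from a clustering with five properties, which is
extracted from a fair-split tree. Their extra edges lead to carefully selected
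points of densest nearby balls, and two long arguments by contradiction show
that these edges help. Here, all of this is replaced by uniform sampling. Their
work was prompted by that of Aldous and Kendall \cite{ak}, which concerns light
Steiner networks on well-distributed points in the plane.

Very recently, Bhowmick, Milenkovi\'c, and Solomon \cite{bms} obtained average
stretch factor $1+\widetilde O(n^{-1/(2d-2)})$ with $\widetilde O(n)$ edges,
where $\widetilde O$ hides polylogarithmic factors, and showed that this
exponent is optimal. Their exponent is better than ours, but their edge bound
is superlinear, so their theorem does not contain the one proved here. Their
proof combines shifted quadtrees, heavy-light decompositions, and a
multi-level local spanner.

Several of our ingredients are familiar from the study of metric spaces.
Routing through the nearest point of a random sample is the basis of the
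distance oracles of Thorup and Zwick \cite{tz}. Chan, Dinitz, and Gupta
\cite{cdg} attach all points to a spanner of a small subset in order to handle
most pairs. Kleinberg, Slivkins, and Wexler \cite{ksw} show that a few random
beacons estimate most distances in a doubling metric almost exactly. Closest in
spirit to our main idea is the terminal spanner of Elkin and Neiman \cite{en},
in which each point is attached either to its nearest terminal or to a net
point at one of a few scales determined by the terminals. We do not use any of
these results.

\section{The Construction}
\label{sec:construction}

We begin with two standard facts, then define the graph, and then bound its
average stretch factor.

\subsection{Spanners and Samples}

The first fact is the spanner property of Yao's cone construction
\cite{yao}; see also \cite{rs,ns}.

\begin{lem}\label{lem:spanner}
  For $0<\eps\le1$, every set of $m$ points in $\R^d$ has a
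  $(1+\eps)$-spanner with $O(m/\eps^{d-1})$ edges.
\end{lem}

\begin{proof}
  Partition the unit sphere into $O(1/\eps^{d-1})$ pieces of diameter at most
  $\theta=\eps/2$. For each point, $p$, and each piece, join $p$ to a nearest
  point, if there is one, whose direction from $p$ lies in that piece.

  Given points $p\neq r$, let $pq$ be the edge chosen for the piece containing
  the direction from $p$ to $r$. The point of the segment $pr$ at distance
  $\|pq\|$ from $p$ is within $\theta\|pq\|$ of $q$, so
  $\|qr\|\le\|pr\|-(1-\theta)\|pq\|<\|pr\|$. By induction on the rank of the
  distance, there is a path from $p$ to $r$ of length at most
  $\|pq\|+\|qr\|/(1-\theta)\le\|pr\|/(1-\theta)\le(1+\eps)\|pr\|$.
\end{proof}

The second fact says that a random sample serves any \emph{single} distance
scale well. It is the usual empty-cell estimate from nearest-neighbour learning
(compare \cite[Chapter~19]{sb}).

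\begin{lem}\label{lem:sample}
  Fix $w\in V$, $\rho>0$, and $0<\eps\le1$. Let $u,x_1,\ldots,x_h$ be
  independent uniformly random points of $V$. The probability that
  $\rho\le\|uw\|<2\rho$ and no $x_i$ is within distance $\eps\|uw\|$ of $u$ is
  $O(1/(\eps^dh))$.
\end{lem}

\begin{proof}
  Use a grid to partition the ball of radius $2\rho$ around $w$ into
  $M=O(1/\eps^d)$ cells of diameter at most $\eps\rho$. If the event occurs,
  then $u$ lies in a cell that contains no other term of the sequence
  $u,x_1,\ldots,x_h$. At most $M$ of these $h+1$ terms can be alone in a cell.
  By symmetry, the probability that $u$ is one of them is at most $M/(h+1)$.
\end{proof}

\subsection{The Graph $G$}

Set
\[
   \eps=(\log n/n)^{1/(2d+1)} \enspace ,\qquad
   s=\lceil 1/\eps\rceil \enspace ,\qquad
   h=\lceil n\eps^{d-1}\rceil \enspace ,
\]
and note that $1/n\le\eps\le1$ and $n\eps^{d-1}\ge1$. Draw $s$ \emph{capitals}
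and $h$ \emph{hubs} from $V$, uniformly and independently, with replacement.
For each $u\in V$, let $z(u)$ be a capital nearest to $u$. The graph $G$ has
three kinds of edges.
\begin{enumerate}
  \item \emph{Roads:} a 2-spanner of $V$, from Lemma~\ref{lem:spanner}.
  \item \emph{Highways:} a $(1+\eps)$-spanner of the hubs, from
    Lemma~\ref{lem:spanner}.
  \item \emph{Express edges:} an edge from each $u\in V$ to $z(u)$, unless
    $z(u)=u$.
\end{enumerate}

\subsection{An Illustrative Example}

The following informal example, adapted from \cite{dms}, shows what the
capitals are for. Arrange $V$ in groups of constant size, with the $i$th group
having both its diameter and its distance from the origin proportional to
$2^i$. In a typical pair, one point, $u$, is many groups farther out than the
other, $w$. Most groups contain no hub, so typically no hub is close to $u$ on
the scale of $\|uw\|$. However, $z(u)$ is also likely to be many groups closer
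to the origin than $u$ is. Seen from $u$, the points $z(u)$ and $w$ then almost
coincide, and the express edge of $u$ leads nearly all the way to $w$.

\subsection{The Proof}

\begin{thm}[Dujmovi\'c, Morin, and Smid]\label{thm:main}
  For every constant $d$, every set, $V$, of $n\ge2$ points in $\R^d$ is the
  vertex set of a graph with $O(n)$ edges and average stretch factor
  $1+O((\log n/n)^{1/(2d+1)})$.
\end{thm}

\begin{proof}
  The graph $G$ always has $O(n+h/\eps^{d-1})=O(n)$ edges. It therefore
  suffices to show that $\E[\asf(G)]=1+O(\eps)$.

  Call an ordered pair, $(u,w)$, of distinct points \emph{good} if
  \begin{enumerate}
    \item[(a)] $z(u)$ is within distance $\eps\|uw\|$ of $w$; or
    \item[(b)] some hub is within distance $\eps\|uw\|$ of $u$,
  \end{enumerate}
  and \emph{bad} otherwise.

  \paragraph{Good Pairs.}
  Suppose that $(u,w)$ and $(w,u)$ are both good, and let $\ell=\|uw\|$. If one
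  of them, say $(u,w)$, satisfies (a), then we take the express edge from $u$
  to $z=z(u)$ and continue by road. This gives
  \[
     \|uw\|_G\le\|uz\|+2\|zw\|\le\ell+3\|zw\|\le(1+3\eps)\ell \enspace .
  \]
  Otherwise both satisfy (b), so each of $u$ and $w$ has a hub within distance
  $\eps\ell$. We go by road to the first hub, by highway to the second, and by
  road to $w$. This gives
  \[
     \|uw\|_G\le2\eps\ell+(1+\eps)(1+2\eps)\ell+2\eps\ell\le(1+9\eps)\ell
     \enspace .
  \]

  It remains to show that bad pairs are rare. Let $u$ and $w$ be uniformly
  random points of $V$, independent of each other and of the capitals and hubs.
  A bad pair, $(u,w)$, is of \emph{Type~1} if $\|uz(u)\|>\|uw\|$ and of
  \emph{Type~2} otherwise.

  \paragraph{Type~1 Pairs.}
  In a Type~1 pair, $w$ is strictly closer to $u$ than every capital is. Given
  $u$, the point $w$ and the capitals are $s+1$ independent samples from the
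  same distribution, and at most one of them is strictly closest to $u$. By
  symmetry, $(u,w)$ is a Type~1 pair with probability at most $1/(s+1)$.

  \paragraph{Type~2 Pairs.}
  In a Type~2 pair, the capital $z=z(u)$ satisfies
  $\|zw\|\le\|zu\|+\|uw\|\le2\|uw\|$. Since (a) fails, it also satisfies
  $\|zw\|>\eps\|uw\|$. Hence
  \begin{equation}\label{eq:scales}
     \|zw\|/2\le\|uw\|<\|zw\|/\eps \enspace .
  \end{equation}
  Now condition on $w$ and on the capitals, leaving $u$ and the hubs random.
  For each capital $z\ne w$, the interval $[\|zw\|/2,\|zw\|/\eps)$ is covered
  by $O(\log n)$ intervals of the form $[\rho,2\rho)$, because $\eps\ge1/n$.
  This gives a fixed list of $O(s\log n)$ intervals. If $(u,w)$ is a Type~2
  pair, then $\|uw\|$ lies in one of them, by \eqref{eq:scales}, and (b) fails.
  By Lemma~\ref{lem:sample} and the union bound, this has probability
  $O(s\log n/(\eps^dh))$.

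  \paragraph{Finishing Up.}
  Let $\beta$ be the fraction of the pairs in $\binom V2$ whose stretch factor
  exceeds $1+9\eps$. Each such pair is bad in at least one of its two orders,
  so
  \begin{equation}\label{eq:tail}
     \E[\beta]\le\frac{n^2}{\binom n2}\,\Pr[(u,w)\text{ is bad}]
       =O\left(\frac1s+\frac{s\log n}{\eps^dh}\right) \enspace .
  \end{equation}
  For our values of $s$, $h$, and $\eps$, this is
  $O(\eps+\log n/(n\eps^{2d}))=O(\eps)$. The roads give every pair stretch
  factor at most 2, so $\E[\asf(G)]\le1+9\eps+\E[\beta]=1+O(\eps)$.
\end{proof}

\section{Extensions}
\label{sec:extensions}

The derivation of \eqref{eq:tail} is valid for any positive integers $s$ and
$h$ and any $\eps\in[1/n,1]$ for which the highways are a $(1+\eps)$-spanner of
the hubs. This freedom yields two further results.

\subsection{A Better Exponent}

The preceding proof charges every bad pair a stretch factor of 2. Most bad
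pairs do much better than this.

\begin{thm}\label{thm:better}
  For every constant $d\ge2$, every set of $n\ge2$ points in $\R^d$ is the
  vertex set of a graph with $O(n)$ edges and average stretch factor
  $1+O((\log n/n)^{1/(2d)})$.
\end{thm}

\begin{proof}
  Build $G$ with $\eps=(\log n/n)^{1/(2d)}$, $s=\lceil1/\eps\rceil$, and
  $h=\lceil n\eps^{d-1}\rceil$. As before, it has $O(n)$ edges. Let $\beta(t)$
  be the fraction of pairs whose stretch factor exceeds $1+9t$, so that
  $\asf(G)=1+9\int_0^1\beta(t)\,dt$. For every $t\in[\eps,1]$ the highways are
  a $(1+t)$-spanner, so \eqref{eq:tail} applies with $t$ in place of $\eps$.
  Therefore
  \[
     \E[\asf(G)]-1
       \le9\eps+O\left(\frac1s+\frac{s\log n}{h}\int_\eps^1\frac{dt}{t^d}\right)
       =O\left(\eps+\frac{\log n}{n\eps^{2d-1}}\right)=O(\eps)
     \enspace . \qedhere
  \]
\end{proof}

\subsection{Doubling Metrics}

A metric space has \emph{doubling constant} at most $\lambda$ if each of its
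balls can be covered by $\lambda$ balls of half the radius. Stretch factors are
defined as before, with the metric supplying the edge lengths. In this
subsection, constants depend only on $\lambda$.

\begin{thm}\label{thm:doubling}
  For every $\lambda$ there is a $\delta>0$ such that every metric space with
  $n\ge2$ points and doubling constant at most $\lambda$ has a graph with
  $O(n)$ edges and average stretch factor $1+O(n^{-\delta})$.
\end{thm}

\begin{proof}
  There is a constant $D\ge1$, depending only on $\lambda$, such that the
  following two statements hold for all $0<\eps\le1$. First, any ball of radius
  $2\rho$ can be partitioned into $O(1/\eps^D)$ sets of diameter at most
  $\eps\rho$; this follows by iterating the definition. Second, any $m$ points
  of the space have a $(1+\eps)$-spanner with $O(m/\eps^D)$ edges. This is a
  theorem of Har-Peled and Mendel \cite{hm}, applied to a subspace, whose
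  doubling constant is at most $\lambda^2$.

  The first statement gives Lemma~\ref{lem:sample} with $D$ in place of $d$,
  and the second replaces Lemma~\ref{lem:spanner}. The rest of the derivation
  of \eqref{eq:tail} uses no geometry beyond the triangle inequality. Take
  $\eps=(\log n/n)^{1/(2D+2)}$, $s=\lceil1/\eps\rceil$, and
  $h=\lceil n\eps^D\rceil$. Then $G$ has $O(n)$ edges and
  $\E[\asf(G)]=1+O(\eps+\log n/(n\eps^{2D+1}))=1+O(\eps)$, so
  $\delta=1/(2D+3)$ works.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The difficulty in Theorem~\ref{thm:main} is that a point set can have many
distance scales, while a sample of hubs can serve only a limited number of
them. The express edges remove this difficulty: apart from the rare Type~1
pairs, they leave only $O(s\log n)$ scales around each destination to be
served.

\subsection{Open Problems}

Our exponent, $1/(2d)$, falls short of the exponent $1/(2d-2)$ that is
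attainable with $\widetilde O(n)$ edges \cite{bms}.

\begin{op}
  What is the exact order of the best bound on $\asf(G)-1$ that can be
  guaranteed with $O(n)$ edges in $\R^d$?
\end{op}

Some capital in our graph has degree $\Omega(n/s)$, so the construction does
not settle the following question from \cite{dms}.

\begin{op}
  Can average stretch factor $1+o(1)$ always be achieved by a graph of bounded
  degree?
\end{op}

\end{document}
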